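\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\norm}[1]{{\|#1\|}}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\R{{\mathbb R}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}\def\cQ{{\mathcal Q}}\def\cV{{\mathcal V}}
\def\sv{{\mathsf v}}\def\sw{{\mathsf w}}\def\sm{{\mathsf m}}
\def\sa{{\mathsf a}}\def\se{{\mathsf e}}
\def\sK{{\mathsf K}}\def\sP{{\mathsf P}}\def\sE{{\mathsf E}}
\def\sV{{\mathsf V}}\def\sF{{\mathsf F}}

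\title[Trapping of small solutions for inhomogeneous NLS]{Trapping of small solutions for focusing inhomogeneous nonlinear Schr\"odinger equations with and without inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that scattering and modified scattering can both fail for generic small Schwartz data for the focusing Schr\"odinger equation with nonlinearity $|x|^{-\beta}|u|^\alpha u$, at the critical long-range power and also in the short-range regime. Every sufficiently small multiple of a function with non-zero integral generates a solution which keeps a positive mass in a fixed ball forever. In two and three dimensions we prove this for small $\alpha$ and find the order of the trapped mass. In one dimension, for $\beta$ close to $1$, we find the exact threshold for small data scattering. It is the Fujita exponent $\alpha=2-\beta$, and not the long-range exponent $\alpha=2-2\beta$. Trapping also occurs for the pure power equation with the critical inverse-square potential in high dimensions.
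\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and problems}
This paper concerns small, smooth and localized solutions of the focusing inhomogeneous nonlinear Schr\"odinger equation (NLS)
\begin{align}
\label{INLS}
i\partial_tu+\Delta u=-|x|^{-\beta}|u|^\alpha u,\quad (t,x)\in\R\times\R^d,
\end{align}
where $1\le d\le3$, $0<\beta<\min(2,d)$ and $0<\alpha<(4-2\beta)/d$. Two combinations of the parameters will play a role:
$$
\gamma:=\frac{\alpha d}{2}+\beta,\qquad \vartheta:=1-\frac{\alpha d+\beta}{2}.
$$

For $\beta=0$ and $d\le3$ the behavior of such solutions is classical and does not depend on the sign of the nonlinearity. They scatter if $\alpha>2/d$ (see \cite{CaWe} and the introduction of \cite{CaNa}). If $\alpha=2/d$, they scatter after a logarithmic phase correction, by Hayashi--Naumkin \cite{HaNa}. The final state problem for $\alpha=2/d$ was solved by Ozawa \cite{Ozawa} and Ginibre--Ozawa \cite{GiOz}, and recently for large final states by Shen--Wu \cite{ShWu}. Long-range linear potentials were added in \cite{KaMi}.

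For $\beta>0$, Aoki--Inui--Miyazaki--Mizutani--Uriya \cite{AIMMU} identified $\gamma=1$ as the border between the short-range and the long-range cases. On a part of this line they constructed modified wave operators for both signs, for scattering data $\varphi$ with $\norm{|x|^{-\beta/\alpha}\varphi}_{L^\infty}$ small. For $1<\gamma\le2$ they proved that all finite variance $H^1$-solutions of the \emph{defocusing} equation scatter. They also constructed radial modified wave operators for the NLS with the critical inverse-square potential, whose focusing version is
\begin{align}
\label{NLSI}
i\partial_t\tilde u+\Delta\tilde u+\frac{(n-2)^2}{4|x|^2}\tilde u=-|x|^{-\tilde\beta}|\tilde u|^\alpha\tilde u,\quad (t,x)\in\R\times\R^n,\quad n\ge3.
\end{align}
They left open whether modified scattering holds for the Cauchy problems of \eqref{INLS} and \eqref{NLSI}.

The other scattering results for \eqref{INLS} that we know, such as \cite{FaGu,AlTa}, concern larger powers. The only obstruction we know comes from rescaled ground states, which are small in $\<x\>^{-s}L^2$ for $s<(2-\beta)/\alpha-d/2$. These are not small in the Schwartz class, and they say nothing about data of the form $\ep\phi$.

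We show that, for the focusing sign, the answer is in general negative, and that the condition $\gamma>1$ does not guarantee small data scattering. Here is a heuristic reason. If $\int\phi\neq0$, the free wave $\ep e^{it\Delta}\phi$ has size $\ep t^{-d/2}$ near the origin. On the region $|x|\sim t$ the potential $|x|^{-\beta}|u|^\alpha$ has size $\ep^\alpha t^{-\gamma}$, which leads to the condition $\gamma>1$. On the region $|x|\sim\sqrt t$, however, it has size $\ep^\alpha t^{\vartheta-1}$, while the kinetic energy has size $t^{-1}$. If $\vartheta>0$, the attraction therefore stops being a perturbation after a long time, however small $\ep$ is. The borderline $\vartheta=0$, that is $\alpha=(2-\beta)/d$, is the Fujita exponent of the heat equation with the same nonlinearity \cite{Fujita,Pinsky}. Note that $\vartheta=\beta/2>0$ on the whole line $\gamma=1$.

This argument does not tell what happens afterwards, because no small parameter is left. The total energy is positive, so the usual negative energy criterion does not apply either. Let us call a solution \emph{trapped} if
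$$
\liminf_{t\to\infty}\int_{|x|\le R}|u(t,x)|^2dx>0\quad\text{for some }R>0.
$$
A trapped solution does not scatter in $L^2$. Nor is it asymptotic in $L^2$ to any profile $t^{-d/2}\varphi(x/2t)e^{i\Theta(t,x)}$ with $\varphi\in L^2$ and a real phase $\Theta$. Our results are the following.
\begin{itemize}
\item For \eqref{INLS} with $d=2,3$ and small $\alpha$: small data with non-zero integral are trapped, both for $\gamma=1$ and for a range of $\gamma>1$ (Theorem \ref{theorem_1}).
\item For \eqref{INLS} with $d=1$, $\beta$ close to $1$ and $\gamma\ge1$: the same holds for $\vartheta\ge0$, and this threshold is sharp (Theorem \ref{theorem_2}).
\item For \eqref{NLSI} with small $\alpha$: small radial data which are not orthogonal to the zero resonance are trapped (Theorem \ref{theorem_3}).
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item $\<x\>=\sqrt{1+|x|^2}$, $(f,g)=\Re\int f\overline g$ and $\Sigma=\{f\in H^1\ |\ xf\in L^2\}$.
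\item $F(z)=|z|^\alpha z$ and $G(z)=\frac{2}{\alpha+2}|z|^{\alpha+2}$.
\item $\chi$ is a smooth, radially non-increasing function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.
\item $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Unless stated otherwise, constants depend only on $d$ and on the number $\beta_*$ below. In particular they are uniform in $\alpha$ and $\beta$, and they are absolute if $d=1$.
\end{itemize}

\subsection{Main results}
For $u_0\in\Sigma$, the equation \eqref{INLS} has a unique solution $u\in C(\R;\Sigma)$ with $u(0)=u_0$, and it conserves mass and energy (see \cite{GeSt} and \cite[Lemma 6.5.2]{Cazenave}).

\begin{theorem}
\label{theorem_1}
Let $d\in\{2,3\}$ and $1\le\beta_*<3-d/2$. There exist $\alpha_0,C>0$, depending only on $d$ and $\beta_*$, with the following property. Suppose
$$
0<\alpha\le\alpha_0,\qquad 1-\frac{\alpha d}{2}\le\beta\le\beta_*,
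$$
and let $\phi\in\mathcal S(\R^d)$ satisfy $\int\phi\,dx=1$. Then, for every sufficiently small $\ep>0$, the solution of \eqref{INLS} with $u(0)=\ep\phi$ is trapped. More precisely, with $L_\ep=\ep^{-\alpha/(2-\beta-\alpha d)}$,
\begin{align}
\label{theorem_1_1}
C^{-1}\ep^2L_\ep^{-d}\le\int_{|x|\le CL_\ep}|u(t,x)|^2dx\le C\ep^2L_\ep^{-d},\quad t\ge CL_\ep^2.
\end{align}
\end{theorem}

No symmetry is assumed. The endpoint $\beta=1-\alpha d/2$ is the critical long-range case, and all other values of $\beta$ are of short-range type. Since $C$ is independent of $\phi$, the order of the trapped mass is determined by $|\int u(0)dx|$ alone.

In one dimension we do not need $\alpha$ to be small.

\begin{theorem}
\label{theorem_2}
Let $d=1$. There exists $\beta_0<1$ such that the following holds for $\beta_0\le\beta<1$.
\begin{itemize}
\item[(1)] Let $2-2\beta\le\alpha\le2-\beta$, $\phi\in\Sigma$ and $\int\phi\,dx\ne0$. Then, for every sufficiently small $\ep>0$, the solution of \eqref{INLS} with $u(0)=\ep\phi$ is trapped.
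\item[(2)] Let $2-\beta<\alpha\le3/2$. If $\norm{u(0)}_\Sigma$ is sufficiently small, then there exists $u_+\in L^2$ such that $\norm{u(t)-e^{it\Delta}u_+}_{L^2}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

As for the heat equation, the critical power itself belongs to the non-perturbative side. We next consider \eqref{NLSI}, whose linear part is defined by the Friedrichs extension. It has the zero resonance $|x|^{-(n-2)/2}$.

\begin{theorem}
\label{theorem_3}
Let $1\le\gamma_*<2$. There exists $\alpha_0>0$, depending only on $\gamma_*$, with the following property. Suppose $n\ge3$, $0<\alpha\le\alpha_0$ and $1\le\alpha n/2+\tilde\beta\le\gamma_*$. Let $\tilde\phi\in C_0^\infty(\R^n\setminus\{0\})$ be radial with
$$
\int_{\R^n}\tilde\phi(x)|x|^{-\frac{n-2}{2}}dx\ne0.
$$
Then, for every sufficiently small $\ep>0$, the radial solution of \eqref{NLSI} with $\tilde u(0)=\ep\tilde\phi$ is trapped.
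\end{theorem}

\begin{remark}
If $n\ge4/\alpha_0$, Theorem \ref{theorem_3} applies to the pure power case $\tilde\beta=0$ for all $2/n\le\alpha\le2\gamma_*/n$. In high dimensions this covers the long-range power $2/n$ and all but a small proportion of the interval $(2/n,4/n)$.
\end{remark}

\begin{remark}
For $\gamma>1$, the data in Theorems \ref{theorem_1} and \ref{theorem_2} (1) scatter under the defocusing flow \cite[Theorem 1.4]{AIMMU}. Hence the small data theory depends on the sign of the nonlinearity.
\end{remark}

\begin{remark}[What is not proved]
We expect trapping whenever $\beta>0$, $\gamma\ge1$ and $\vartheta\ge0$, but we prove it only in the ranges above, and we do not compute $\alpha_0$ or $\beta_0$. On the line $\gamma=1$ our results concern small $\alpha$, whereas the wave operators of \cite{AIMMU} require $\alpha>(\sqrt5-1)/2$. We also do not prove that the trapped part converges to a standing wave.
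\end{remark}

\subsection{Strategy of the proof}
We rescale so that the nonlinearity becomes relevant shortly after the time $t=1$. The datum is then close to a Dirac mass, and the total mass and energy tend to infinity as $\ep\to0$. We have to detect a bound state of size one inside this radiation.

The main tool is a renormalized energy $\cE$. Its kinetic part is the pseudo-conformal one, which is small on outgoing waves. The potential energy of the radiation is left out. The resulting error is absorbed by the dissipation in the pseudo-conformal law, and this is where we use $\gamma\ge1$. After adding two virial corrections, we find that the local mass is bounded for all time and that $\cE$ is non-increasing up to $O(t^{-1/4})$. So the solution is trapped as soon as $\cE(T)\le-CT^{-1/4}$ at a single time $T$ (Lemma \ref{lemma_key}).

We verify this condition in two ways. For $d=2,3$ and small $\alpha$, the overlap of the solution with the ground state of $-\Delta-a|x|^{-\beta}$ is almost conserved for a long time, and it is non-zero for a Dirac mass. For $d=1$ and $\beta$ close to $1$, the coefficient $|x|^{-\beta}$ is close to a multiple of the Dirac mass, and we construct a Lyapunov functional in self-similar variables which forces the binding energy to grow.

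Several ingredients are borrowed. The use of the pseudo-conformal energy follows Tsutsumi--Yajima \cite{TsYa} and \cite[Section 6]{AIMMU}. The truncated virial identity goes back to Ogawa--Tsutsumi \cite{OgTs}. Controlling the local mass through a second derivative in time is modeled on the propagation estimates of Graf \cite{Graf}. Energy estimates for the difference between a solution and a free wave are used, for instance, by Burq--Tzvetkov \cite{BuTz}.

\subsection{Organization of the paper}
Section \ref{section_2} introduces $\cE$ and states the key lemma. Theorems \ref{theorem_1} and \ref{theorem_3} are proved in Sections \ref{section_3} and \ref{section_4}, the key lemma in Section \ref{section_5}, and Theorem \ref{theorem_2} in Section \ref{section_6}. The energy identity is derived in Appendix \ref{appendix_A}.

\section{Preliminary materials}
\label{section_2}
It is convenient to study the equation
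\begin{align}
\label{eq_a}
i\partial_tu+\Delta u+aWF(u)=0,\qquad
W(x):=\begin{cases}|x|^{-\beta}&\text{if }d=2,3,\\ \frac{1-\beta}{2}|x|^{-\beta}&\text{if }d=1,\end{cases}
\end{align}
with $a>0$. For $d=1$ this normalization gives $\int_{-1}^1W=1$. For $c,L>0$, the equation is preserved by
\begin{align}
\label{scaling}
u(t,x)\mapsto cL^du(L^2t,Lx),\qquad a\mapsto c^{-\alpha}L^{2\vartheta}a.
\end{align}

\subsection{Basic identities}
For $t>0$ we define $v$ and $\sv$ by
\begin{align}
\label{v}
u(t,x)=t^{-d/2}e^{i|x|^2/4t}v(t,x/t)=t^{-d/2}e^{i|x|^2/4t}\sv(t,x/\sqrt t).
\end{align}
We write $y=x/t$ and $X=x/\sqrt t$. A prime on a function of $t$ denotes $d/dt$, and a dot denotes $t\,\partial_t$. Then $\norm{\nabla v}_{L^2}=\frac12\norm{(x+2it\nabla)u}_{L^2}$ and, with $g:=at^\vartheta$,
\begin{align}
\label{eq_v}
i\partial_tv+t^{-2}\Delta v+at^{-\gamma}WF(v)=0,\qquad
\dot\sv+\tfrac12X\cdot\nabla\sv=i\Delta\sv+igWF(\sv).
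\end{align}
The map \eqref{scaling} replaces $\sv(t)$ by $c\sv(L^2t)$.

Let $\varphi(t,y)$ be smooth and radial with bounded derivatives, and set $\cV_\varphi=\int\nabla\varphi\cdot\Im(\overline v\nabla v)dy$. The localized virial identity (see \cite[Section 6.5]{Cazenave} and \cite{Dinh}) reads
\begin{align}
\label{virial}
\begin{aligned}
\cV_\varphi'={}&\cV_{\partial_t\varphi}+t^{-2}\int\Big(2\nabla\overline v\cdot(\nabla^2\varphi)\nabla v-\frac12(\Delta^2\varphi)|v|^2\Big)dy\\
&-at^{-\gamma}\int\Big(\frac\alpha2\Delta\varphi+\beta\frac{y\cdot\nabla\varphi}{|y|^2}\Big)WG(v)dy.
\end{aligned}
\end{align}

Next we split $|z|^\alpha=n_1(X,z)+n_2(X,z)$, where
$$
n_2(X,z):=\begin{cases}\min\{|z|^\alpha,(|X|^\nu-1)_+\}&\text{if }d=2,3,\\(1-\chi(X))|z|^\alpha&\text{if }d=1,\end{cases}
$$
and $\nu:=(3-d/2-\beta_*)/20\in(0,1/20]$. We set
$$
\cG(X,z):=\int_0^{|z|}2\rho\,n_1(X,\rho)d\rho,\qquad \cQ(X,z):=-X\cdot\nabla_X\cG(X,z)\ge0.
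$$
For $|X|\le1$ we have $n_2=0$ and $\cG=G$.

Let $u_{\mathrm{lin}}$ be a free solution with Schwartz data. If $d=1$ we always take $u_{\mathrm{lin}}=0$. Define $v_0,\sv_0$ from $u_{\mathrm{lin}}$ as in \eqref{v}, and put $w=v-v_0$, $\sw=\sv-\sv_0$. Given a radius $\ell(t)>0$, we define
$$
K:=\norm{\nabla w}_{L^2}^2,\qquad P:=at^{-\gamma}\int W(y)\cG(y/\ell,v)dy,\qquad \cE:=t^{-2}K-P.
$$

\begin{lemma}
\label{lemma_energy}
The function $\cE$ is locally absolutely continuous on $(0,\infty)$. With $n_j$ and $\cQ$ evaluated at $(y/\ell,v)$,
$$
\cE'=-\frac{2K}{t^3}+\frac{\gamma P}{t}-\frac{a\ell'}{t^\gamma\ell}\int W\cQ\,dy+\frac{2a}{t^{2+\gamma}}\Big\{(Wn_2v,i\Delta w)-(Wn_1v,i\Delta v_0)\Big\}.
$$
\end{lemma}

The proof is in Appendix \ref{appendix_A}. For $\ell=t^{-1/2}$ we rewrite this identity in the variable $X$. Let $\kappa=(d-2)/2$ and
$$
\sK:=\norm{\nabla\sw}_{L^2}^2=t^\kappa K,\qquad \sP:=g\int W\cG(X,\sv)dX,\qquad \sm:=\frac{\int\chi\sw\,dX}{\int\chi\,dX}.
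$$
For this $\ell$ we have $\sK-\sP=t^{2+\kappa}\cE$, and therefore
\begin{align}
\label{energy_X}
\dot\sK-\dot\sP=\kappa(\sK-\sP)-g\mathcal N[\sv]+2g(Wn_2\sv,i\Delta\sw),
\end{align}
where
$$
\mathcal N[f]:=\int W\Big((2-\gamma)\cG(X,f)-\frac12\cQ(X,f)\Big)dX+2(Wn_1(X,f)f,i\Delta\sv_0).
$$
Testing the equation for $\sw$ against $\chi$ gives
\begin{align}
\label{mean}
|\dot\sm|\lesssim\sK^{1/2}+g\int\chi W|\sv|^{1+\alpha}dX.
\end{align}

\subsection{Estimates and the key lemma}
The estimates of this subsection are stated under the following condition.

\begin{assumption}
\label{assumption_A}
We have $\gamma\ge1$. If $d=2,3$, then $\beta\le\beta_*$ and $\alpha\le\nu/50$. If $d=1$, then $0.99\le\beta<1$ and $\alpha\le2-\beta$.
\end{assumption}

For $d=2,3$ this implies
\begin{align}
\label{parameters}
\beta-\nu\ge\tfrac9{10},\qquad \vartheta\ge\tfrac\kappa2+9\nu,\qquad \gamma\le2-2\nu.
\end{align}
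Moreover, $W$ is bounded in $L^r_{\mathrm{loc}}$, with $r=2$ if $d=3$ and with a fixed $r>1$ if $d=2$. In all dimensions, the H\"older and Sobolev inequalities give
\begin{align}
\label{Sobolev}
\int_{|x|\ge R}W|f|^{2+\alpha}dx\lesssim\<R\>^{-\beta}\norm{f}_{H^1}^{2+\alpha},\quad R\ge0.
\end{align}

\begin{lemma}
\label{lemma_pointwise}
Let $d=2,3$ and let $H$ be one of the functions $\cG$, $\cQ$, $n_1z$. Then $H(X,0)=0$ and
\begin{align}
\label{pointwise_1}
|H(X,z)-H(X,z')|&\lesssim\<X\>^{-10}(1+|z|+|z'|)^{5/4}|z-z'|,\\
\label{pointwise_2}
|\nabla(Wn_2(X,f)f)|&\lesssim\mathbf 1_{\{|X|\ge1\}}|X|^{-9/10}\big(|\nabla f|+|X|^{-1}|f|\big).
\end{align}
\end{lemma}

\begin{proof}
Let $\mu=(|X|^\nu-1)_+$. Then $n_1=(|z|^\alpha-\mu)_+$ and $\cQ=(X\cdot\nabla\mu)(|z|^2-\mu^{2/\alpha})_+$. Hence $H=0$ where $|z|^\alpha\le\mu$. Elsewhere, the derivative of $H$ in $z$ is $O(\<X\>\<z\>^{1+\alpha})$, and $\<X\>^{11}\lesssim\<z\>^{11\alpha/\nu}$. Since $\alpha+11\alpha/\nu\le1/4$, we obtain \eqref{pointwise_1}. The bound \eqref{pointwise_2} follows from $|\nabla(n_2f)|\le2\mu|\nabla f|+|\nabla\mu||f|$ and \eqref{parameters}.
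\end{proof}

For $t\ge1$ we now fix
$$
(\ell,k)=(1,\tfrac72)\ \text{ if }d=2,3,\qquad(\ell,k)=(t^{1/20},\tfrac{11}5)\ \text{ if }d=1,
$$
and from here on $P$ and $\cE$ refer to this $\ell$. Let $\omega>0$ be smooth and radial, with $\omega=1$ for $|y|\le1$ and $\omega=|y|^{-k}$ for $|y|\ge2$. We set
$$
M:=\int\omega|v|^2dy,\qquad Z:=1+M+t^{-2}K.
$$
We shall assume
\begin{align}
\label{v_0}
\norm{\nabla v_0(t)}_{L^4}+\norm{\Delta v_0(t)}_{L^\infty}\le1,\quad t\ge1.
\end{align}
Since $\omega^{1/2}\in L^4$, the function $f(x):=t^{-d/2}(\omega^{1/2}v)(t,x/t)$ then satisfies
\begin{align}
\label{f}
|f(x)|=\omega(x/t)^{1/2}|u(t,x)|,\qquad\norm{f}_{H^1}^2\lesssim Z(t),\quad t\ge1.
\end{align}

\begin{lemma}[Key lemma]
\label{lemma_key}
For every $Z_1\ge1$ there exist $a_0\in(0,1]$ and $C_1\ge1$ with the following property. Suppose that Assumption \ref{assumption_A} and \eqref{v_0} hold, that $a\le a_0$, and that $Z(1)\le Z_1$.
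\begin{itemize}
\item[(1)] For $t\ge1$ we have $Z(t)\le C_1$ and
\begin{align}
\label{key_1}
\cE'\le-(2-C_1a)t^{-3}K+\gamma t^{-1}P+C_1t^{-2}.
\end{align}
\item[(2)] If $\cE(T)\le-C_1T^{-1/4}$ for some $T\ge1$, then there exists $R=R(T,Z_1)\ge1$ such that $\int_{|x|\le R}|u(t)|^2dx\ge1/R$ for all $t\ge R$.
\end{itemize}
\end{lemma}

The constants do not depend on the total mass or energy of $u$. The proof is given in Section \ref{section_5}.

\section{Proof of Theorem \ref{theorem_1}}
\label{section_3}
Let $d=2,3$ and let Assumption \ref{assumption_A} hold. Let $a\in(0,1]$ be a small constant to be chosen. We apply \eqref{scaling} to the solution of \eqref{INLS} with $c=1/\ep$ and $L=a^{1/2\vartheta}L_\ep$. The result, again denoted by $u$, solves \eqref{eq_a} with
$$
u(0,x)=h^{-d}\phi(x/h),\qquad h:=1/L,
$$
and $h\to0$ as $\ep\to0$. We take $u_{\mathrm{lin}}=e^{it\Delta}u(0)$. The next lemma removes the dependence on $\phi$ from the subsequent estimates.

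\begin{lemma}
\label{lemma_free}
If $h$ is small enough, depending on $\phi$, then \eqref{v_0} holds and
\begin{align}
\label{free}
\norm{\<X\>^{-\nu}\sv_0}_{L^\infty}+\norm{\nabla\sv_0}_{L^4}+\norm{\Delta\sv_0}_{L^\infty}\le2t^{-\nu},\quad0<t\le1.
\end{align}
\end{lemma}

\begin{proof}
With $\eta=h/\sqrt t$, the formula for the free kernel gives
$$
\sv_0(t,X)=\Phi_\eta(\eta X),\qquad\Phi_\eta(\xi):=(4\pi i)^{-d/2}\int e^{-i\xi\cdot z/2+i\eta^2|z|^2/4}\phi(z)dz.
$$
For $\eta\le1$ the family $\Phi_\eta$ is bounded in $\mathcal S$, and $|\Phi_\eta(\xi)|\le1+C_\phi(\eta^2+|\xi|^\nu)$. Hence the left side of \eqref{free} is at most $1+C_\phi\eta^\nu$. Since $v_0(t,y)=\Phi_\eta(hy)$, we also obtain \eqref{v_0}.

For $\eta\ge1$ and a multi-index $j$ we have
$$
|\partial^j\sv_0(t,X)|=2^{-|j|}\eta^{|j|-d}\big|[e^{i\eta^{-2}\Delta}(z^j\phi)](X/\eta)\big|,
$$
so that $\norm{\partial^j\sv_0}_{L^p}\le C_\phi\eta^{|j|-d+d/p}$. The exponent is non-positive for the three norms in \eqref{free}.

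Thus the left side of \eqref{free} is at most $C_\phi$ for all $t$, and at most $2$ for $t\ge h$ if $h$ is small. It remains to require $C_\phi\le h^{-\nu}$.
\end{proof}

Let $S:=\sK^{1/2}+|\sm|$. The weighted Poincar\'e inequality if $d=2$, and Hardy's inequality if $d=3$, give $\norm{\<X\>^{-1-\nu}\sw}_{H^1}\lesssim S$. By the H\"older and Sobolev inequalities,
\begin{align}
\label{Poincare}
\int W\<X\>^{-9}|\sw|^pdX\lesssim S^p,\quad1\le p\le9/4.
\end{align}

\begin{proposition}
\label{proposition_early}
If $a$ is small enough and \eqref{free} holds, then $S(t)\le t^{\kappa/2+3\nu}$ for $0<t\le1$. In particular $Z(1)\le Z_1$, where $Z_1$ depends only on $d$ and $\beta_*$.
\end{proposition}

\begin{proof}
The function $u-u_{\mathrm{lin}}$ is continuous in $\Sigma$ and vanishes at $t=0$. Hence $K\to0$ and $\sm=o(t^{d/4})$ as $t\to0$, so that $S=o(t^{\kappa/2})$. We argue by continuity and assume $S\le t^{\kappa/2}$ on some interval $(0,t_*]\subset(0,1]$.

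Set $\sP_0=g\int W\cG(X,\sv_0)dX$. Differentiating $t^{-\kappa}\sP_0=at^{2-\gamma}\int W\cG(\sqrt t\,y,v_0)dy$ gives $\dot\sP_0=\kappa\sP_0+g\mathcal N[\sv_0]$. Together with \eqref{energy_X}, this yields
$$
t\frac{d}{dt}\Big[t^{-\kappa}(\sK-\sP+\sP_0)\Big]=t^{-\kappa}g\Big\{\mathcal N[\sv_0]-\mathcal N[\sv]+2(Wn_2\sv,i\Delta\sw)\Big\}.
$$
By \eqref{pointwise_1}, \eqref{free}, \eqref{Poincare} and $S\le1$,
$$
g^{-1}|\sP-\sP_0|+|\mathcal N[\sv]-\mathcal N[\sv_0]|\lesssim t^{-3\nu}S.
$$
On $\{|X|\ge1\}$ we have $|X|^{-9/10}\in L^4$ and $|X|^{-19/10+\nu}\in L^2$. Hence \eqref{pointwise_2} gives $\norm{\nabla(Wn_2\sv)}_{L^2}\lesssim t^{-\nu}$, and so $|(Wn_2\sv,i\Delta\sw)|\lesssim t^{-\nu}S$.

By \eqref{parameters}, $t^{-\kappa}g\,t^{-3\nu}S\le at^{6\nu}$. Integrating from $t=0$, we conclude that $t^{-\kappa}\sK\lesssim at^{6\nu}$. Next, \eqref{mean} gives
$$
|\dot\sm|\lesssim a^{1/2}t^{\kappa/2+3\nu}+at^{\vartheta-2\nu}.
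$$
Therefore $S\lesssim a^{1/2}t^{\kappa/2+3\nu}$, which closes the argument for small $a$. The bound for $Z(1)$ follows from $S(1)\le1$ and \eqref{free}, because $7/2-2\nu>d$.
\end{proof}

We now fix $a$ so that Proposition \ref{proposition_early} and Lemma \ref{lemma_key} apply and $C_1a\le\nu$. Then $a$ depends only on $d$ and $\beta_*$.

Let $\psi>0$ be the ground state of $-\Delta-aW$, with eigenvalue $-e_0$ and $\psi(0)=1$. We use the following standard facts (see \cite[Chapter XIII]{ReSi}), which hold uniformly for $\beta\in[9/10,\beta_*]$. By the variational principle $e_0\sim1$, and $\psi$ is radially decreasing. It decays exponentially in $H^1$ and pointwise. Since $W\in L^r_{\mathrm{loc}}$ with $r>d/2$, elliptic regularity shows that $\psi$ is bounded in $H^s$ for some $s>d/2$.

\begin{proposition}
\label{proposition_overlap}
For every $T\ge1$ there exists $\alpha_0(T)>0$, independent of $\phi$, such that
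$$
\Big|\int u(t)\psi\,dx\Big|\ge\frac12,\quad1\le t\le T,
$$
provided that $\alpha\le\alpha_0(T)$ and $h$ is small enough.
\end{proposition}

\begin{proof}
For $t\le1$ and $\psi_t(X):=\psi(\sqrt tX)$, we have
$$
\int u(t)\psi\,dx=\int u(0)e^{it\Delta}\psi\,dx+\int e^{i|X|^2/4}\sw\psi_t\,dX.
$$
As $\psi$ is bounded in $H^s$, the first term equals $1+O(t^c)+O_\phi(h^c)$ for some $c>0$. In the second term we write $e^{i|X|^2/4}=\<X\>^{-2}(1-2iX\cdot\nabla)e^{i|X|^2/4}$ and integrate by parts. This bounds it by a constant times
$$
S\big(\norm{\<X\>^{\nu-1}\psi_t}_{L^2}+\norm{\<X\>^\nu\nabla\psi_t}_{L^2}\big)\lesssim S\,t^{-\kappa/2-\nu/2}\le t^{2\nu}.
$$
Hence there is $t_0\in(0,1]$, depending only on $d$ and $\beta_*$, such that $|\int u(t_0)\psi\,dx|\ge3/4$ for small $h$.

By the equations for $u$ and $\psi$,
$$
\frac{d}{dt}\Big(e^{-ie_0t}\int u\psi\,dx\Big)=iae^{-ie_0t}\int W(F(u)-u)\psi\,dx.
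$$
We have $|F(z)-z|\lesssim\alpha(1+|z|^2)$. Moreover, $\int W\psi(1+|u|^2)dx\lesssim1$ for $t\ge t_0$. This follows from \eqref{free} and \eqref{Poincare} if $t\le1$, and from \eqref{f} and Lemma \ref{lemma_key} (1) if $t\ge1$. Thus $|\int u\psi\,dx|$ changes by $O(\alpha T)$ on $[t_0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_1}]
Let $T$ be large and $\alpha\le\min\{\alpha_0(T),\nu/50\}$. Since $M\le C_1$ and $\psi$ decays exponentially, there is $T_0$, independent of $T$, such that $\int_{|x|\ge t}|u|\psi\,dx\le1/4$ for $t\ge T_0$. Proposition \ref{proposition_overlap} and H\"older's inequality then give
$$
P(t)\ge a\int_{|x|\le t}WG(u)dx\ge c_0,\quad T_0\le t\le T,
$$
with $c_0>0$ independent of $T$.

Let $p=2-\nu$. By \eqref{key_1}, \eqref{parameters} and $C_1a\le\nu$,
\begin{align*}
(t^p\cE)'&\le(C_1a-\nu)t^{p-3}K-(p-\gamma)t^{p-1}P+C_1t^{p-2}\\
&\le-\nu t^{p-1}P+C_1t^{p-2}.
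\end{align*}
Hence $\cE(T)\le-\nu c_0/4+C/T$ if $T\ge2T_0$. We fix $T$ so large that the right side is at most $-C_1T^{-1/4}$. This determines $\alpha_0$. By Lemma \ref{lemma_key},
$$
\frac1R\le\int_{|x|\le R}|u|^2dx\le\int_{|x|\le t}|u|^2dx\le C_1,\quad t\ge R.
$$
Undoing the scaling multiplies the mass by $\ep^2L^{-d}$. Since $L\le L_\ep\lesssim L$, we obtain \eqref{theorem_1_1}.
\end{proof}

\section{Proof of Theorem \ref{theorem_3}}
\label{section_4}
We use the equivalence established in \cite[Section 4]{AIMMU}. Up to a constant factor, the map $\tilde u\mapsto u=|x|^{(n-2)/2}\tilde u$ is unitary from the radial subspace of $L^2(\R^n)$ onto that of $L^2(\R^2)$. A radial function $\tilde u$ solves \eqref{NLSI} if and only if $u$ solves \eqref{INLS} with
$$
d=2,\qquad\beta=\tilde\beta+\frac{\alpha(n-2)}2.
$$
Then $\alpha+\beta=\alpha n/2+\tilde\beta$, so that $1-\alpha\le\beta\le\gamma_*$. The function $\phi=|x|^{(n-2)/2}\tilde\phi$ belongs to $C_0^\infty(\R^2)$, and
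$$
\int_{\R^2}\phi\,dx=\frac{2\pi}{|\mathbb S^{n-1}|}\int_{\R^n}\tilde\phi\,|x|^{-\frac{n-2}2}dx\neq0.
$$
By gauge invariance and a change of $\ep$, we may assume that this integral equals $1$. Theorem \ref{theorem_1} with $\beta_*=\gamma_*$ shows that $u$ is trapped. The masses of $u$ and $\tilde u$ in $\{|x|\le R\}$ are proportional, so $\tilde u$ is trapped as well. \qed

\section{Proof of Lemma \ref{lemma_key}}
\label{section_5}
Let $Z_0>Z_1$ be a constant to be chosen, and consider an interval $[1,t_*]$ on which $Z\le Z_0$. Constants denoted by $C_0$ may depend on $Z_0$. Those denoted by $C$, and implicit constants, do not. We set $K_1=\int_{|y|\ge1}|\nabla w|^2dy$.

\medskip\noindent\emph{Step 1: the nonlinear terms.} By \eqref{Sobolev}, \eqref{f} and a change of variables,
\begin{align}
\label{5_1}
t^{-\gamma}\int_{|y|\ge r}\omega^{1+\alpha/2}WG(v)dy\le C_0\<tr\>^{-\beta},\quad r\ge0.
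\end{align}
We claim that
\begin{align}
\label{5_2}
t^{-\gamma}\int_{|y|\ge1}W\cG\,dy&\le C_0t^{-1/4},\qquad t^{-\gamma}|(Wn_1v,i\Delta v_0)|\le C_0,\\
\label{5_3}
t^{1-\gamma}\norm{\nabla(Wn_2v)}_{L^2}&\le C_0(K_1^{1/2}+1).
\end{align}

Let first $d=2,3$. By \eqref{pointwise_1} and \eqref{f},
$$
\int_{|y|\ge1}W(\cG+n_1|v|)dy\lesssim\int\<y\>^{-10}(1+|v|^{9/4})dy\le C_0t^{d/8}.
$$
On $\{|y|\le1\}$ we use $n_1|v|\lesssim1+G(v)$ and \eqref{5_1}. As $\gamma\ge1$, this proves \eqref{5_2}. The bound \eqref{5_3} follows from \eqref{pointwise_2}, \eqref{v_0} and $\gamma\ge1$.

Let now $d=1$, so that $v_0=0$. For $|y|\ge1$, the Sobolev inequality on the interval between $y$ and $2y$ gives
$$
|v(y)|^2\lesssim|y|^{6/5}M+|y|^{11/10}(MK)^{1/2}\le C_0t|y|^{6/5}.
$$
Since $\alpha\le1.01$ and $\beta\ge0.99$, it follows that $t^{-\gamma}W|v|^\alpha\le C_0t^{-\beta}|y|^{-0.38}$. The function $\cG$ is supported in $|y|\le2\ell$, so the first quantity in \eqref{5_2} is at most $C_0t^{-\beta}\ell^{11/5}$. The function $n_2$ is supported in $|y|\ge\ell$, so the left side of \eqref{5_3} is at most $C_0t^{1-\beta}\ell^{-0.28}(K_1^{1/2}+M^{1/2})$. With $\ell=t^{1/20}$, the claim follows.

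We conclude that $P\le C_0a$. Since $\ell'\cQ\ge0$ and $n_2=0$ for $|y|\le1$, Lemma \ref{lemma_energy} gives
\begin{align}
\label{5_4}
\cE'\le-2t^{-3}K+\gamma t^{-1}P+C_0a(t^{-3}K_1+t^{-2}).
\end{align}

\medskip\noindent\emph{Step 2: correction of the energy.} Let $0<\varrho\le1/2$ and $r=\varrho t^{-1/2}$. Define $\varphi$ by $\nabla\varphi=y\chi(y/r)$ and $\varphi(t,0)=0$. Then $\nabla\varphi$ is supported in $|y|\le1$, $\nabla^2\varphi\le\chi(y/r)I$ and $|\Delta^2\varphi|\lesssim r^{-2}$. By \eqref{v_0},
$$
\int_{|y|\le1}|\nabla v|^2dy\le K-K_1+CtZ^{1/2},\qquad|\cV_\varphi|+t|\cV_{\partial_t\varphi}|\le C\varrho t^{1/2}Z.
$$
The coefficient of $WG(v)$ in the last integral of \eqref{virial} is bounded, and it equals $\gamma$ for $|y|\le r$. By \eqref{5_1} and \eqref{5_2}, the last term of \eqref{virial} is therefore at most $-\gamma P+C_0\varrho^{-2}at^{-1/4}$. Combining these bounds with \eqref{5_4}, we see that $\cF:=\cE+t^{-1}\cV_\varphi$ satisfies
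\begin{align}
\label{5_5}
\begin{aligned}
|\cF-\cE|&\le C\varrho t^{-1/2}Z,\\
\cF'&\le-(2-C_0a)t^{-3}K_1+\varrho^{-2}\big(Ct^{-3/2}Z+C_0at^{-5/4}\big).
\end{aligned}
\end{align}

\medskip\noindent\emph{Step 3: correction of the mass.} We have $M'=2t^{-2}\cV_\omega$. Hence $\cM:=M+2t^{-1}\cV_\omega$ satisfies $\cM'=2t^{-1}\cV_\omega'$. The derivatives of $\omega$ are supported in $|y|\ge1$ and satisfy $|\nabla^j\omega|\lesssim\<y\>^{-j}\omega$. Also $\<y\>^{-2}\omega\lesssim\omega^{1+\alpha/2}$. Thus \eqref{virial}, \eqref{v_0} and \eqref{5_1} give
\begin{align}
\label{5_6}
\begin{aligned}
|\cM-M|&\le\tfrac12M+C(1+t^{-2}K),\\
\cM'&\le Ct^{-3}(K_1+Z)+C_0at^{-5/4}.
\end{aligned}
\end{align}

\medskip\noindent\emph{Step 4: conclusion.} Let $\mathcal Z=1+\cF+c\cM$. We choose first $c$ and then $\varrho$ small, independently of $Z_0$, and then $a_0$ small in terms of $Z_0$. By \eqref{5_5}, \eqref{5_6} and $P\le C_0a$, we have $\mathcal Z\sim Z$. The terms with $K_1$ in $\mathcal Z'$ have a non-positive sum, so that $\mathcal Z'\lesssim t^{-5/4}\mathcal Z$. Gronwall's inequality gives $Z\le CZ_1$ on $[1,t_*]$. With $Z_0=2CZ_1$, a continuity argument shows that $Z\le Z_0$ for all $t\ge1$. Together with \eqref{5_4}, this proves (1).

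By \eqref{5_5} we now have $\cE(t)\le\cE(T)+C_0T^{-1/4}$ for $t\ge T$. We may assume $C_1\ge C_0+1$. Under the hypothesis of (2), it follows that $P(t)\ge-\cE(t)\ge T^{-1/4}$ for all $t\ge T$. On the other hand, \eqref{5_1} and \eqref{5_2} imply
$$
P(t)\le\int_{|x|\le R}WG(u)dx+C_0R^{-1/4},\quad1\le R\le t.
$$
For a large $R$ and all $t\ge R$, the integral on the right is thus at least $T^{-1/4}/2$. By \eqref{f}, $|u(t)|$ is bounded in $H^1(\{|x|\le R\})$. The H\"older and Gagliardo--Nirenberg inequalities on this ball then bound $\int_{|x|\le R}|u|^2dx$ from below. Enlarging $R$ gives (2). \qed

\section{Proof of Theorem \ref{theorem_2}}
\label{section_6}
Let $d=1$, $b:=1-\beta\le1/100$ and $0<\alpha\le3/2$. Recall that $\sw=\sv$ and $\sP=g\int\chi WG(\sv)dX$. We shall use the relation
\begin{align}
\label{relation}
\gamma+\vartheta=\tfrac32-\tfrac b2.
\end{align}
We set
$$
q:=\sv(t,0),\qquad S:=|q|+\sK^{1/2},\qquad\sa:=gS^\alpha,\qquad\sE:=\sP-\sK.
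$$
Thus $\sE$ is the binding energy at the scale $|x|\sim\sqrt t$, and $\sa$ measures the strength of the nonlinearity there. Note that $|\sv(X)-q|\le|X|^{1/2}\sK^{1/2}$. Throughout this section $\eta:=10^{-3}$.

\begin{lemma}
\label{lemma_6_1}
We have
\begin{align}
\label{6_1}
|\sP-gG(q)|&\lesssim b\,\sa S^2,&|\dot\sE-\tfrac12\sK-\vartheta\sP|&\lesssim b\,\sa S\sK^{1/2},\\
\label{6_2}
|\sm-q|&\lesssim\sK^{1/2},&|\dot\sm|&\lesssim\sK^{1/2}+\sa S.
\end{align}
Moreover, there is a function $\sV(t)$ such that
\begin{align}
\label{6_3}
\begin{aligned}
|\sV|&\le\eta\sK+C|q|\sK^{1/2},\\
\dot\sV&\le(2+\eta)\sK-\gamma\sP+C\big(|q|\sK^{1/2}+b\,\sa S^2\big).
\end{aligned}
\end{align}
\end{lemma}

\begin{proof}
The first bound in \eqref{6_1} follows from $\int\chi W=1+O(b)$ and $\int\chi W|X|^{1/2}=O(b)$. The first bound in \eqref{6_2} is clear, and the second is \eqref{mean}.

Since $\partial_X(XW)=bW$, an integration by parts gives
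$$
g\int W\cQ\,dX=b\sP+g\int\chi XW\partial_XG(\sv)dX=b\sP+O(b\,\sa S\sK^{1/2}).
$$
For $|X|\ge1$ we have $gW|\sv|^\alpha\lesssim b\,\sa|X|^{-1/5}$, and hence $g\norm{\partial_X(Wn_2\sv)}_{L^2}\lesssim b\,\sa S$. The second bound in \eqref{6_1} now follows from \eqref{energy_X} with $\kappa=-1/2$ and \eqref{relation}.

Let $\delta=\eta/10$. Choose an even, smooth $\zeta\ge0$, non-increasing in $|X|$, equal to $1$ near $0$ and supported in $|X|\le\delta$, such that $|X\zeta'|+|X^2\zeta''|\le\delta$. A slowly varying function of $\log|X|$ will do. Put $\Psi=X\zeta$, $\mathsf j=\Im(\overline\sv\partial_X\sv)$ and $\sV=\int\Psi\,\mathsf j\,dX$. Then \eqref{virial} with $\partial_y\varphi=y\zeta(\sqrt t\,y)$ becomes
\begin{align*}
\dot\sV={}&\int\Big(\tfrac12(\Psi+X^2\zeta')\,\mathsf j+\Psi''\Re(\overline\sv\partial_X\sv)+2\Psi'|\partial_X\sv|^2\Big)dX\\
&-g\int\Big(\frac\alpha2\Psi'+\beta\zeta\Big)WG(\sv)dX.
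\end{align*}
Here $\Psi'\le1$. The last term equals $-\gamma\sP+O(b\,\sa S^2)$, because its coefficient is $\gamma$ near $0$ and $W=O(b)$ elsewhere. Each $H\in\{\Psi,X^2\zeta',\Psi''\}$ is bounded, compactly supported, and satisfies $|H|\le2\delta/|X|$. Hardy's inequality for $\sv-q$ gives
$$
\int|H||\sv||\partial_X\sv|dX\le C|q|\sK^{1/2}+4\delta\sK,
$$
and \eqref{6_3} follows.
\end{proof}

When $\sE>0$, we also measure the strength of the nonlinearity by
$$
\se:=g\,(\sE/g)^{\alpha/(2+\alpha)}.
$$
Up to the change of time, $\sa$ and $\se$ are invariant under \eqref{scaling}. The next lemma shows that a positive binding energy has to grow, even if $\vartheta=0$.

\begin{lemma}
\label{lemma_6_2}
Let $2-2\beta\le\alpha\le2-\beta$. There is an absolute constant $C_2$ such that the following holds with $\lambda(e):=0.9/(1+C_2/e)$. Let $A\ge1$ and let $b$ be small in terms of $A$ only. Then $\se\le2\sa$ whenever $\sE>0$ and $\sa\le A$. If $e>0$ and
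$$
\sE>0,\qquad\sa\le A,\qquad\se\ge e,\qquad\min(\se,1)\le4e
$$
hold on an interval $[s,t]$, then, with $\lambda=\lambda(e)$,
\begin{align}
\label{growth}
\sE(t)\ge\tfrac13(t/s)^{0.99(\vartheta+\lambda\gamma)}\sE(s),\qquad\se(t)\ge\tfrac23(t/s)^{\lambda/4}\se(s).
\end{align}
\end{lemma}

\begin{proof}
We write $o(1)$ for non-negative quantities bounded by $C(A)b$. From $\sK<\sP\le\sa|q|^2+Cb\,\sa S^2$ we get $S\le C(A)|q|$. Hence $\sa S^2\le C(A)gG(q)$, and \eqref{6_1} gives $|\sP-gG(q)|\le o(1)\sP$. As $\sE\le\sP$, it follows that
$$
\se\le2g|q|^\alpha\le2\sa,\qquad|q|^2\lesssim\sP/\se.
$$
Next, $b\,\sa S\sK^{1/2}\le o(1)(\sK+g|q|^\alpha\sP)$. If $\sK\ge\sE$, then $g|q|^\alpha\sP\le2A\sK$. If $\sK\le\sE$, then $\sP\le2\sE$ and $g|q|^\alpha\sP\lesssim\se\sE$. In both cases \eqref{6_1} yields
\begin{align}
\label{6_4}
\dot\sE\ge\big(\tfrac12+\vartheta-o(1)\big)\sK+\big(\vartheta-o(1)\se\big)\sE.
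\end{align}
The hypotheses imply $\se\le8A\min(e,1)\lesssim A\lambda$, so that $o(1)\se\le\eta\lambda$ for small $b$.

By Young's inequality, the term $C|q|\sK^{1/2}$ in \eqref{6_3} is at most $\eta\sP+\eta C_2\sK/e$ for an absolute constant $C_2$. Since $\lambda C_2/e\le1$ and $\sP=\sE+\sK$, we obtain
\begin{align}
\label{6_5}
\begin{aligned}
\lambda|\sV|&\le\eta\sE+3\eta\sK,\\
-\lambda\dot\sV&\ge\lambda(\gamma-2\eta)\sE-\big(0.9(2-\gamma)+4\eta\big)\sK.
\end{aligned}
\end{align}

Let $\sF$ be the point of the interval $[\sE/2,3\sE/2]$ nearest to $\sE-\lambda\sV$. This is an absolutely continuous function of time. Where $\lambda|\sV|\ge\sE/2$, \eqref{6_5} gives $\sK\ge100\sE$, and so $\dot\sF\ge2\sF$ almost everywhere by \eqref{6_4}. Elsewhere $\sF=\sE-\lambda\sV\le(1+\eta)\sE+3\eta\sK$. There we add \eqref{6_4} and \eqref{6_5}, and use $2-\gamma=\frac12+\vartheta+\frac b2$, $\vartheta\ge0$ and $\gamma\ge1$, to find
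$$
\dot\sF\ge0.03\,\sK+\big(\vartheta+\lambda(\gamma-3\eta)\big)\sE\ge0.99(\vartheta+\lambda\gamma)\sF.
$$
This proves the first inequality in \eqref{growth}. The second follows from the first, because $\se^{2+\alpha}=g^2\sE^\alpha$, $2\vartheta+\alpha\ge1$ and $\alpha\le1.01$.
\end{proof}

Taking $e=\se(s)/2$ and arguing by continuity, we obtain the following \emph{doubling property}. Suppose $\sE(s)>0$. As long as $\sa\le A$, the function $\sE$ stays positive, and $\se$ reaches the value $2\se(s)$ no later than the time $3^{4/\lambda(e)}s$. Until $\se$ first does so, $\sE\ge\sE(s)/3$.

\begin{proof}[Proof of Theorem \ref{theorem_2} (1)]
If $S(1)=1$, then $|v(1,y)|\lesssim\<y\>^{1/2}$, and so $Z(1)\le Z_1$ for an absolute constant $Z_1$. Let $a_0,C_1$ be given by Lemma \ref{lemma_key}, and let $a_1\le a_0$ be a small absolute constant.

\medskip\noindent\emph{Step 1: the binding energy becomes positive.} In this paragraph the constants depend on $\phi,\alpha,\beta$. The conservation laws give $\norm{u(t)}_{H^1}\lesssim\ep$, and the pseudo-conformal law gives $K(t)\lesssim\ep^2+t^2\ep^{2+\alpha}$. For fixed $t$, Duhamel's formula shows that $u(t)/\ep\to e^{it\Delta}\phi$ in $H^{-1}$ as $\ep\to0$, and hence in $L^\infty$. Also $\sK=t^{-1/2}K$, and $t^{1/2}(e^{it\Delta}\phi)(0)\to(4\pi i)^{-1/2}\int\phi\ne0$ as $t\to\infty$. Given $\delta>0$, we can therefore choose $t_0$ large such that, for all small $\ep$,
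$$
\sK(t_0)\le\delta^2|\sm(t_0)|^2,\qquad0<\sa(t_0)\le\delta^2.
$$

By \eqref{scaling} we may assume $|\sm(t_0)|=1$. Suppose $\sE(t_0)\le0$, and let $I$ be the maximal interval starting at $t_0$ on which
$$
\sE\le0,\qquad\sK\le\delta,\qquad\tfrac12\le|\sm|\le2.
$$
For small $\delta$ and $b$ we have $S\sim|q|\sim1$ and $\sa\sim g\sim\sP\le\sK$ on $I$. Then \eqref{6_1} gives $\dot\sE\ge\sK/4\ge|\sE|/4$, so that
$$
\int_{I\cap[t,\infty)}\sK\,\frac{ds}s\le4|\sE(t)|\le4\delta^2(t/t_0)^{-1/4},\quad t\in I.
$$
Summing over dyadic intervals, we get $\int_I\sK^{1/2}ds/s\lesssim\delta$. Hence $|\sm-\sm(t_0)|\lesssim\delta$ by \eqref{6_2}. Moreover $g(t)=g(t_0)+\vartheta\int_{t_0}^tg\,ds/s\lesssim\delta^2$, and so $\sK=\sP+|\sE|\lesssim\delta^2$. The last two conditions defining $I$ are thus improved. Since $\sK\gtrsim g(t_0)>0$, the interval $I$ is bounded, and it can only end through a change of sign of $\sE$. In all cases, for small $\delta$, there is a time at which $\sE>0$ and $\sa<a_1$.

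\medskip\noindent\emph{Step 2: normalization.} By the doubling property with $A=1$ and the bound $\se\le2\sa$, there is a later time at which $\sa=a_1$ and $\sE>0$. By \eqref{scaling} we may assume that this time is $t=1$, that $S(1)=1$, and that $a=a_1$. Lemma \ref{lemma_key} (1) gives $S(t)\lesssim t$ for $t\ge1$.

Let $T\ge2$ be an absolute constant to be chosen. Then $\sa\le A(T)$ on $[1,T]$. We take $b$ so small that Lemma \ref{lemma_6_2} holds with $A=A(T)$. In particular $\sE>0$ on $[1,T]$.

On $[1,2]$ we have $\sK\le\sP\lesssim a_1$. Hence $|q|\ge1/2$ by \eqref{6_2}, if $a_1$ is small. By \eqref{6_1}, it follows that $\sP\gtrsim a_1$ and $\dot\sE+\sE/2\gtrsim a_1$ on $[1,2]$. Therefore $\sE(2)\gtrsim a_1$ and $\se(2)\gtrsim a_1$.

\medskip\noindent\emph{Step 3: trapping.} Fix $e_*\ge1$ with $\lambda(e_*)\ge0.89$. After a bounded number of doublings starting from $t=2$, we reach a time $T_1\lesssim1$ with $\se(T_1)\ge2e_*$ and $\sE(T_1)\gtrsim1$. These constants do not depend on $T$, which we take larger than the bound for $T_1$. By continuity, Lemma \ref{lemma_6_2} applies on $[T_1,T]$ with $e=e_*$. By \eqref{relation}, $0.99(\vartheta+0.89\gamma)\ge1.3$. Hence $\sE(T)\ge cT^{1.3}$ with an absolute $c>0$.

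Since $\chi(y/\ell)\ge\chi(\sqrt t\,y)$ for $t\ge1$, we have
$$
\cE(T)\le-T^{-3/2}\sE(T)\le-cT^{-1/5}.
$$
We fix $T$ so that the right side is at most $-C_1T^{-1/4}$. This determines $\beta_0$, and Lemma \ref{lemma_key} (2) shows that $u$ is trapped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_2} (2)]
Now $-1/4\le\vartheta<0$, and constants may depend on $\alpha$ and $\beta$. Let $\ep=\norm{u(0)}_\Sigma$, so that $S(1)\lesssim\ep$. Assume $S\le S_0\le1$ on $[1,t_*]$. By \eqref{6_1},
$$
\sP+|\dot\sE+\tfrac12\sE|\lesssim t^\vartheta S_0^{2+\alpha}.
$$
Hence $\sK=\sP-\sE\lesssim(\ep^2+S_0^{2+\alpha})t^\vartheta$. Since $\vartheta<0$, integration of \eqref{6_2} gives $S\lesssim\ep+S_0^{1+\alpha/2}$. For small $\ep$, a continuity argument shows that $S\lesssim\ep$ for all $t\ge1$.

It follows that $K\lesssim t^{1/2}$. By mass conservation, $\norm{v}_{L^\infty}\lesssim t^{1/8}$ and $\int WG(v)dy\lesssim t^{(2+\alpha)/8}$. As in \cite{TsYa}, we test the equation for $v$ in \eqref{eq_v} against $v(s)-v(t)$ and integrate over $[t,s]$, where $t\le s\le2t$. H\"older's inequality and $\alpha>1$ give
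$$
\norm{v(s)-v(t)}_{L^2}^2\lesssim t^{-1/2}+t^{1-\gamma+(2+\alpha)/8}\lesssim t^{-1/10}.
$$
Summing over dyadic times, we see that $v(t)$ converges in $L^2$. By \eqref{v} and the asymptotics of $e^{it\Delta}$, this is equivalent to scattering in $L^2$.
\end{proof}

\appendix
\section{Derivation of the energy identity}
\label{appendix_A}
We prove Lemma \ref{lemma_energy}. Time derivatives are taken in the sense of distributions. Energy conservation and the virial identity for solutions in $\Sigma$ give the pseudo-conformal law, which in terms of $v$ reads
$$
\frac{d}{dt}\norm{\nabla v}_{L^2}^2=at^{2-\gamma}\frac{d}{dt}\int WG(v)dy.
$$
Since $v_0$ is a Schwartz solution of the free equation, $\norm{\nabla v_0}_{L^2}$ is constant and
$$
\frac{d}{dt}(\nabla v,\nabla v_0)=at^{-\gamma}(WF(v),i\Delta v_0).
$$
On $(0,\infty)$, the function $v$ is continuous in $H^1$ and continuously differentiable in $H^{-1}$. The function $Wn_2v$ is locally bounded in $H^1$, by \eqref{pointwise_2} if $d=2,3$ and by $H^1\subset L^\infty$ if $d=1$. As $n_2$ is real, $(Wn_2v,iWF(v))=0$. The chain rule therefore gives
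$$
\frac{d}{dt}\int W\big(G(v)-\cG(y/\ell,v)\big)dy=2t^{-2}(Wn_2v,i\Delta v)-\frac{\ell'}{\ell}\int W\cQ\,dy.
$$
Combining the three identities with $F(v)=(n_1+n_2)v$, we obtain
\begin{align*}
K'={}&at^{2-\gamma}\Big(\frac{d}{dt}\int W\cG\,dy-\frac{\ell'}{\ell}\int W\cQ\,dy\Big)\\
&+2at^{-\gamma}\big\{(Wn_2v,i\Delta w)-(Wn_1v,i\Delta v_0)\big\}.
\end{align*}
This is equivalent to the stated formula for $\cE'$, whose right side is locally bounded in time. \qed

\begin{thebibliography}{99}
\bibitem{AlTa} L. Aloui, S. Tayachi, \emph{Global existence and scattering for the inhomogeneous nonlinear Schr\"odinger equation}, J. Evol. Equ. \textbf{24} (2024).
\bibitem{AIMMU} K. Aoki, T. Inui, H. Miyazaki, H. Mizutani, K. Uriya, \emph{Modified scattering for inhomogeneous nonlinear Schr\"odinger equations with and without inverse-square potential}, arXiv:2101.09423.
\bibitem{BuTz} N. Burq, N. Tzvetkov, \emph{Probabilistic well-posedness for the cubic wave equation}, J. Eur. Math. Soc. \textbf{16} (2014), 1--30.
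\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, AMS, 2003.
\bibitem{CaNa} T. Cazenave, I. Naumkin, \emph{Local existence, global existence, and scattering for the nonlinear Schr\"odinger equation}, arXiv:1603.03204.
\bibitem{CaWe} T. Cazenave, F. B. Weissler, \emph{Rapidly decaying solutions of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{147} (1992), 75--100.
\bibitem{Dinh} V. D. Dinh, \emph{Blowup of $H^1$ solutions for a class of the focusing inhomogeneous nonlinear Schr\"odinger equation}, Nonlinear Anal. \textbf{174} (2018), 169--188.
\bibitem{FaGu} L. G. Farah, C. M. Guzm\'an, \emph{Scattering for the radial 3D cubic focusing inhomogeneous nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{262} (2017), 4175--4231.
\bibitem{Fujita} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13} (1966), 109--124.
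\bibitem{GeSt} F. Genoud, C. A. Stuart, \emph{Schr\"odinger equations with a spatially decaying nonlinearity: existence and stability of standing waves}, Discrete Contin. Dyn. Syst. \textbf{21} (2008), 137--186.
\bibitem{GiOz} J. Ginibre, T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger and Hartree equations in space dimension $n\ge2$}, Comm. Math. Phys. \textbf{151} (1993), 619--645.
\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. \textbf{132} (1990), 73--101.
\bibitem{HaNa} N. Hayashi, P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.
\bibitem{KaMi} M. Kawamoto, H. Mizutani, \emph{Modified scattering for nonlinear Schr\"odinger equations with long-range potentials}, arXiv:2308.13254.
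\bibitem{OgTs} T. Ogawa, Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{92} (1991), 317--330.
\bibitem{Ozawa} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.
\bibitem{Pinsky} R. G. Pinsky, \emph{Existence and nonexistence of global solutions for $u_t=\Delta u+a(x)u^p$ in $\R^d$}, J. Differential Equations \textbf{133} (1997), 152--177.
\bibitem{ReSi} M. Reed, B. Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.
\bibitem{ShWu} J. Shen, Y. Wu, \emph{Modified wave operators for the critical long-range nonlinear Schr\"odinger equation}, arXiv:2611.31754.
\bibitem{TsYa} Y. Tsutsumi, K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), 186--188.
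\end{thebibliography}

\end{document}
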